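# Layered random Gilbert–Varshamov codes: a strict hierarchy of error exponents above Csiszár–Körner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Somekh-Baruch, Scarlett and Guillén i Fàbregas found the error exponent of random Gilbert–Varshamov (RGV) codes and showed that the best distance function gives the Csiszár–Körner exponent. We extend their construction to trees with $L$ layers and determine its exact exponent. One layer gives their optimized exponent. On an explicit family of channels, each additional layer gains an unbounded factor, even over the optimized multi-letter form of the previous level. On that family, logarithmically many layers attain the reliability function up to a constant factor. We also show that the multi-letter expurgated bound fails to be tight on an open set of channels with three inputs and three outputs.

## 1. Setting and previous results

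Logarithms are to base 2, and $|t|_+=\max\{t,0\}$. Let $W$ be a discrete memoryless channel with finite alphabets $\mathcal X,\mathcal Y$. Put
$$Z(x,x')=\sum_y\sqrt{W(y|x)W(y|x')},\qquad d=-\log Z\in[0,\infty].$$
The reliability function $E(R)$ is the supremum of the error exponents of code sequences whose rate tends to $R$.

The decoder maximizes a function $q$ of the joint type of codeword and output, and ties count as errors. We assume that $q$ is continuous or is the maximum-likelihood (ML) metric $\mathbb E\log W(Y|X)$. A metric of the form $\mathbb E\,q(X,Y)$, including ML, is *additive*.

**RGV codes.** The main theorem of [1] gives an achievable exponent for codewords of composition $P$ drawn one at a time subject to a minimum distance. For additive metrics it is ensemble-tight, up to an arbitrarily small shift of the distance threshold. By [1, Section VI], the best distance function gives the Csiszár–Körner exponent [2]:
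$$E^{\rm CK}_q(R,P)=\min_{\substack{V_X=V_{X'}=P,\ I(X;X')\le R\\ q(V_{X'Y})\ge q(V_{XY})}}\Big\{D(V_{Y|X}\|W|P)+|I(X';X,Y)-R|_+\Big\}.$$
Under ML decoding, this is at least as large as each of
$$E_r(R,P)=\min_{V_{Y|X}}\{D(V_{Y|X}\|W|P)+|I(X;Y)-R|_+\},$$
$$E_{ex}(R,P)=\min_{V_X=V_{X'}=P,\ I(X;X')\le R}\{\mathbb E\,d(X,X')+I(X;X')-R\}.\tag{1}$$

**Other general bounds.** Merhav [3] derived an expurgated exponent for generalized likelihood decoders. Truong and Guillén i Fàbregas [4] identified it as the typical exponent of RGV codes.

Averbuch, Weinberger and Merhav [5, Theorem 3] expurgated two-layer superposition codes for the asymmetric broadcast channel. Their strong-user exponent is also a lower bound on $E(R)$, although I know of no earlier use of it to beat (1). I include it in the state of the art. All these bounds can be applied to the product channel $W^N$ and divided by $N$.

**Special channels.** Shannon, Gallager and Berlekamp [6] conjectured that the multi-letter expurgated bound is tight below the critical rate. The counterexamples known to me are:

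- symmetric channels with at least 49 inputs, using algebraic-geometry codes [7];
- typewriter channels with at least four inputs, due to Dalai and Polyanskiy [8].

The latter use unions of cosets of a zero-error code. Dalai and Polyanskiy ask how the expurgated bound should be modified in general to exploit such codes.

## 2. New results

### The exponent

An *$L$-layering* consists of finite random variables $S_0,S_1,\dots,S_L=S$ and rates $\mathbf R=(R_1,\dots,R_L)$ with $R_\ell\ge0$. Here $S_0$ is constant, $S_{\ell-1}$ is a function of $S_\ell$, and the input $X$ is a function of $S$. Let $Q$ be the law of $S$, with its alphabet restricted to its support. Write $R_{j:k}=R_j+\dots+R_k$, with empty sums equal to zero. The total rate is $R=R_{1:L}>0$. Primed variables are the same functions of $S'$.

Let $\mathcal K_j$ be the set of laws of $(S,S')$ that have both marginals $Q$, satisfy $S_{j-1}=S'_{j-1}$, and obey
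$$I(S;S'_k|S_{j-1})\le R_{j:k},\qquad I(S';S_k|S_{j-1})\le R_{j:k}\qquad(j\le k\le L).\tag{2}$$
For a law $V$ of $(S,S',Y)$ and a given $j$, put
$$D(V)=\mathbb E\log\frac{V(Y|S)}{W(Y|X)},\qquad J_k=I(S'_k;S,Y|S_{j-1}),$$
$$\Gamma_j(V)=D(V)+\max_{j\le k\le L}|J_k-R_{j:k}|_+.$$
The *layered exponent* is
$$E_q(\mathbf R,Q)=\min_{j:R_j>0}\ \min\{\Gamma_j(V):V_{SS'}\in\mathcal K_j,\ q(V_{X'Y})\ge q(V_{XY})\}.\tag{3}$$
For $L=1$ and $S=X$, this is $E_q^{\rm CK}$.

### The ensemble

Let $\delta=n^{-1/2}$, and let $Q_n$ be an $n$-type within $1/n$ of $Q$ in each coordinate. Take a rooted tree in which every node of depth $\ell-1$ has $\lceil2^{nR_\ell}\rceil$ children. Write $|v|$ for the depth of $v$, and $M$ for the number of leaves.

A *label* at depth $\ell$ is a length-$n$ sequence over the alphabet of $S_\ell$ whose type is the one induced by $Q_n$. Let $\mathcal T(v)$ be the set of labels that extend the label of the parent of $v$, that is, project to it letter by letter. For an ancestor $c$ of $w$, put
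$$\tau(c,w)=\sum_{|c|<\ell\le|w|}(R_\ell+\delta).$$
Two nodes are *incomparable* if neither is an ancestor of the other. Incomparable nodes $v,w$ with $|w|\le|v|$ and last common ancestor $c$ *conflict* if the empirical mutual information of their labels satisfies
$$\hat I(\mathbf s_v;\mathbf s_w|\mathbf s_c)\ge\tau(c,w).$$

The root is *live* and has the constant label. Visit the other nodes in a fixed order of nondecreasing depth.

1. If the parent of $v$ is dead, then $v$ is dead.
2. Otherwise, let $\mathcal A(v)\subseteq\mathcal T(v)$ be the labels that conflict with no earlier live node.
3. If $|\mathcal A(v)|\ge|\mathcal T(v)|/2$, then $v$ is live and receives a uniform label from $\mathcal A(v)$. Otherwise $v$ is dead.

Let $\mathcal G$ be the event that at least half of the leaves are live. We show below that $\Pr(\mathcal G)\to1$. Repeat the construction until $\mathcal G$ holds. The messages are the live leaves, and the codewords are the $X$-images of their labels. The rate tends to $R$. Let $\bar P_e$ be the ensemble-average error probability.

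The ensemble depends on neither $W$ nor $q$. For $L=1$, $S=X$ and large $n$, no node dies, and we recover the RGV ensemble with its optimal distance $-\hat I$.

The reason layers help is that one close pair of internal nodes can create exponentially many close pairs of codewords. The ordinary Gilbert–Varshamov count pays for each of these pairs separately.

### Statements

**Theorem 1 (exact exponent).** For every channel, metric and layering,
$$\liminf_{n\to\infty}-\tfrac1n\log\bar P_e\ge E_q(\mathbf R,Q).$$
The limit exists and equals $E_q(\mathbf R,Q)$ if $q$ is additive, or if some minimizer in (3) satisfies the metric inequality strictly.

Let $\mathsf E_L(R;W)$ be the supremum of $E_{\rm ML}(\mathbf R,Q)$ over all $L$-layerings of total rate $R$. Its multi-letter form is
$$\mathsf E_L^\infty(R)=\sup_N\tfrac1N\mathsf E_L(NR;W^N).$$
Theorem 1 gives $\mathsf E_L\le\mathsf E_L^\infty\le E$. Adding a trivial layer of rate zero shows that $\mathsf E_L\le\mathsf E_{L+1}$.

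**Proposition 2 (the earlier general bounds are dominated).** For every channel and every metric, the exponents of [1]–[4] are at most $\mathsf E_1$. The strong-user exponent of [5, Theorem 3], at positive rates with sum $R$, is at most $\mathsf E_2(R)$.

For the next result, define a channel $W_m$ with inputs $\{0,1\}^m$. Let $p(x,x')$ be the position of the first bit in which $x$ and $x'$ differ, with $p(x,x)=0$. On input $x$, the output is the unordered pair $\{x,x'\}$ with probability $2^{-2m\,p(x,x')}$ for each $x'\ne x$. With the remaining probability it is $\{x\}$. Thus $d=2mp$.

**Theorem 3 (every layer gains an unbounded factor).** For $W_m$ with $m\ge32$, at rate $R=m-1$, and for $1\le L\le\log m$,
$$\frac{m^{1-1/L}}{8L}-1\ \le\ \mathsf E_L(R)\ \le\ \mathsf E^\infty_L(R)\ \le\ \frac{41\,m^{1-1/L}}{L}.$$
Moreover $E(R)=\Theta(m/\log m)$ as $m\to\infty$, and $\lfloor\log m\rfloor$ layers attain this order.

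So on $W_m$ the exponents of [1]–[4] are at most $41$, and that of [5] is at most $21\sqrt m$. This holds for every input law, auxiliary variable, metric and product extension. Three layers already give $m^{2/3}/24-1$.

Two layers also help on small alphabets. Call inputs $a,b,c$ an *intransitive triple* if $Z(a,b)=0<Z(a,c)Z(b,c)$. Such a triple exists exactly when the confusability graph is not a disjoint union of cliques. Let $R_x(P)$ be the value of $I(X;X')$ at the unique minimizer of $\mathbb E\,d+I(X;X')$ over laws with both marginals $P$. This is the rate at which the slope $-1$ part of $E_{ex}$ begins.

**Theorem 4.** Suppose $W$ has an intransitive triple.

(a) Let the support of $P$ contain the triple, let $0<R\le R_x(P)$, and suppose $E_{ex}(R,P)<\infty$. Then some 2-layering with input law $P$ and total rate $R$ has $E_{\rm ML}(\mathbf R,Q)>E^{\rm CK}_{\rm ML}(R,P)$.

(b) Let $K=|\mathcal X|$ and $z=\max_{x\ne x'}Z(x,x')$. If
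$$K-\frac2{K+1}\le2^R<\frac K{(1+K\sqrt z)^2},\tag{4}$$
then $\mathsf E_2(R)>\mathsf E_1^\infty(R)$ for $W$ and for all channels in a neighbourhood of $W$.

For example, take $\mathcal X=\mathcal Y=\{a,b,c\}$. Let $a$ and $b$ be noiseless, and let $c$ turn into each of them with probability $10^{-8}$. Then (4) holds for $2.5\le2^R\le2.82$. Hence the conjecture of [6] fails on an open set of $3\times3$ channels, including strictly positive ones.

**Credit and scope.** Superposition coding is classical, and has been used for single-user mismatched decoding, for example in [9]. For $L=2$, the left-hand constraints in (2) appear in [5]. Theorem 4 needs only those, so what is new there is the conclusion. The layering used for $W_m$ is the set partition of multilevel coding [10], and the main work in Theorem 3 is in the upper bounds. I claim no improvement for the binary symmetric channel, and I do not claim to dominate the algebraic-geometry bounds of [7].

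## 3. Proof of Theorem 1

We write $\mathrm{poly}$ for a factor $n^{O(1)}$ that is uniform over nodes and labels. Let $\pi$ be the law of the labels when every node independently receives a uniform extension of its parent's label, with no conflict test.

We use two standard type estimates [11, Chapter 2], each valid up to a polynomial factor.

- If $\mathbf s$ is a uniform extension of a label $\mathbf a$ and $\mathbf b$ is fixed, each attainable joint type of $(\mathbf s,\mathbf b)$ has probability $2^{-n\hat I(\mathbf s;\mathbf b|\mathbf a)}$. In particular, $\Pr\{\hat I(\mathbf s;\mathbf b|\mathbf a)\ge t\}\le\mathrm{poly}\cdot2^{-nt}$.
- A transmitted label and the channel output have a given attainable joint type $V_{SY}$ with probability $2^{-nD(V)}$.

Let $F$ be the union of the paths from the root to two leaves. Call a labelling $\mathbf s_F$ *separated* if
$$\hat I(\mathbf s_a;\mathbf s_z|\mathbf s_c)\le\tau(c,z)-\delta/2$$
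for all incomparable $a,z\in F$, where $c$ is their last common ancestor.

**Lemma 5.**

(i) For every ancestor-closed set $F$, $\Pr\{F\text{ is live with labels }\mathbf s_F\}\le2^{|F|}\pi(\mathbf s_F)$.

(ii) $\Pr(\mathcal G)\to1$.

(iii) For large $n$, every separated labelling of two paths satisfies $\Pr\{\mathcal G,\ F\text{ is live with labels }\mathbf s_F\}\ge\pi(\mathbf s_F)/2$.

*Proof.* Given the past, a node $v$ takes any given label with probability at most $2/|\mathcal T(v)|$. This proves (i).

Now let $F$ be either the root alone or two paths with a separated labelling. Define a *planted* process $\Pr^*$. In it, each node of $F$ is declared live at its turn and receives its prescribed label. All other nodes follow the original rule.

Fix a non-root node $v$. If its parent is live, consider a test label $\mathbf s$ of one of two kinds:

- a fresh uniform element of $\mathcal T(v)$, in which case $a$ denotes the deepest proper ancestor of $v$ in $F$;
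- the prescribed label, if $v\in F$, in which case $a=v$.

We claim that in both cases
$$\Pr{}^*\{\text{the parent is live and }\mathbf s\notin\mathcal A(v)\}\le\eta_n:=\mathrm{poly}\cdot2^{-n\delta/2}.\tag{5}$$

Suppose $\mathbf s$ conflicts with an earlier live node $w$. Let $c$ be the last common ancestor of $v$ and $w$. Let $z$ be the deepest node on the path from $c$ to $w$ that lies in $F\cup\{c\}$.

If $z\ne c$, then $c\in F$, so $a$ lies on the path from $c$ to $v$. The chain rule gives
$$\hat I(\mathbf s;\mathbf s_w|\mathbf s_c)=\hat I(\mathbf s_a;\mathbf s_z|\mathbf s_c)+\hat I(\mathbf s;\mathbf s_z|\mathbf s_a)+\hat I(\mathbf s;\mathbf s_w|\mathbf s_z).$$
The first term is at most $\tau(c,z)-\delta/2$. This follows from separation if $a\ne c$, and the term is zero if $a=c$. Also $\tau(c,w)=\tau(c,z)+\tau(z,w)$. So, whether or not $z=c$, a conflict implies one of the following events:

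(α) $\hat I(\mathbf s;\mathbf s_z|\mathbf s_a)\ge\delta/2$ for some $z\in F$;

(β) $\hat I(\mathbf s;\mathbf s_w|\mathbf s_z)\ge\tau(z,w)$ for some earlier live $w$ whose associated node $z$ differs from $w$.

The labels below $a$ leading to the test label are unplanted, and so are the labels below $z$ leading to $w$. As in (i), their joint probability is at most $2^{2L}$ times that of independent uniform extensions.

Hence (α) has probability at most $\mathrm{poly}\cdot2^{-n\delta/2}$. Each $w$ contributes at most $\mathrm{poly}\cdot2^{-n\tau(z,w)}$ to (β). There are at most $3L+1$ possible nodes $z$, and each has at most $2^L2^{nR_{|z|+1:k}}$ descendants at depth $k$. So (β) has probability at most $\mathrm{poly}\cdot2^{-n\delta}$. This proves (5), and $\eta_n\to0$.

By (5) and Markov's inequality, the probability that $v$ has a live parent and $|\mathcal A(v)|<|\mathcal T(v)|/2$ is at most $2\eta_n$. So each leaf is dead with probability at most $2L\eta_n$, and $\Pr^*(\mathcal G^c)\le4L\eta_n$. Taking $F$ to be the root proves (ii).

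For two paths, consider the event that $\mathcal G$ holds and every non-root $v\in F$ has $\mathbf s_v\in\mathcal A(v)$ and $|\mathcal A(v)|\ge|\mathcal T(v)|/2$. Its planted probability is $1-O(\eta_n)$. Every complete outcome $\omega$ in this event satisfies
$$\Pr(\omega)=\Pr{}^*(\omega)\prod_{v\in F\setminus\{\text{root}\}}|\mathcal A(v)|^{-1}\ge\Pr{}^*(\omega)\,\pi(\mathbf s_F).$$
Summing over $\omega$ proves (iii). ∎

For a leaf $u$, let $p_u$ be the probability that $\mathcal G$ holds, $u$ is live, and sending $u$ causes an error. By (ii), for large $n$,
$$\frac1M\sum_up_u\le\bar P_e\le\frac4M\sum_up_u.$$
So it suffices to estimate $p_u$ uniformly in $u$.

Fix $j$ and a joint type $V$. For $k\ge j$, let $\mathcal N_k$ count the live depth-$k$ nodes $w$ such that $u,w$ have their last common ancestor at depth $j-1$ and $(\mathbf s_u,\mathbf s_w,\mathbf y)$ has type $V_{SS'_kY}$. Set $\mathcal N_k=0$ if $u$ is dead.

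**Achievability.** An error implies $\mathcal N_L\ge1$ for some $j$ with $R_j>0$ and some $V$ satisfying the metric inequality. Live nodes do not conflict, so $V$ satisfies (2) up to an additive $L\delta$.

The event $\mathcal N_L\ge1$ implies $\mathcal N_k\ge1$ for every $k\ge j$. By Lemma 5(i),
$$\mathbb E\mathcal N_k\le\mathrm{poly}\cdot2^{-n(D(V)+J_k-R_{j:k})}.$$
The event also requires $(\mathbf s_u,\mathbf y)$ to have type $V_{SY}$. Therefore $\Pr\{\mathcal N_L\ge1\}\le\mathrm{poly}\cdot2^{-n\Gamma_j(V)}$.

Only laws with $W(Y|X)>0$ almost surely contribute. On this compact set, $\Gamma_j$ is continuous and the metric inequality is a closed condition. For ML, this is because $q(V_{XY})$ is continuous there and $q(V_{X'Y})$ is upper semicontinuous. Every limit point of contributing types is therefore feasible in (3). Summing over the polynomially many types proves the first assertion.

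**Tightness: rounding.** We may assume that (3) is finite. Let $(j,V)$ be a minimizer, and suppose first that $q$ is additive.

Regard each $(s,s',y)$ in the support of $V$ as an arc from $s$ to $s'$. The two marginals agree, so $V$ is a circulation. Thus $V=\sum_C\lambda_C\mathbf 1_C$ for finitely many directed cycles $C$ and weights $\lambda_C>0$. Put
$$\psi(C)=\sum_{(s,s',y)\in C}[q(x',y)-q(x,y)].$$
These numbers are finite, also for ML, and $\sum_C\lambda_C\psi(C)\ge0$.

Fix a large constant $\kappa$. Take $\lceil(n-\kappa)\lambda_C\rceil$ copies of $C$ if $\psi(C)>0$, and $\lfloor(n-\kappa)\lambda_C\rfloor$ copies otherwise. The total $\psi$-weight is nonnegative. For $\kappa$ large enough, each vertex $s$ is used at most $nQ_n(s)$ times. Fill the bounded deficits with loops $(s,s,y)$ having $W(y|x)>0$. These have weight zero.

The result is a type $V_n=V+O(1/n)$. It has both marginals $Q_n$, satisfies $S_{j-1}=S'_{j-1}$ and the metric inequality, and has $\Gamma_j(V_n)\to\Gamma_j(V)$. If $q$ is continuous and $V$ satisfies the metric inequality strictly, rounding every weight down gives the same conclusions.

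Mutual informations change by $O(n^{-1}\log n)=o(\delta)$. So (2) and data processing show that any two paths whose leaf labels have joint type $(V_n)_{SS'}$, and which branch at depth $j$, are separated.

**Tightness: second moment.** Evaluate all quantities at $V_n$. At least $2^{nR_{j:L}}/2$ leaves are candidates for $\mathcal N_L$. Lemma 5(iii) gives
$$\mathbb E[\mathcal N_L\mathbf 1_{\mathcal G}]\ge2^{-n(D+J_L-R_{j:L})}/\mathrm{poly}.$$

Group ordered pairs of candidates by the depth $k\in\{j-1,\dots,L\}$ of their last common ancestor, and put $J_{j-1}=0$. Group $k$ contains $O(2^{n(2R_{j:L}-R_{j:k})})$ pairs. By Lemma 5(i), both members of such a pair are counted with probability at most $\mathrm{poly}\cdot2^{-n(D+J_k+2(J_L-J_k))}$. By Cauchy–Schwarz,
$$p_u\ge\frac{(\mathbb E[\mathcal N_L\mathbf 1_{\mathcal G}])^2}{\mathbb E\mathcal N_L^2}\ge\min_{j-1\le k\le L}\frac{2^{-n(D+J_k-R_{j:k})}}{\mathrm{poly}}=\frac{2^{-n\Gamma_j(V_n)}}{\mathrm{poly}}.$$
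This proves Theorem 1. ∎

## 4. ML decoding and the earlier exponents

Put $\Lambda_j(V)=D(V)+J_L-R_{j:L}$, so that $\Gamma_j\ge\max\{D,\Lambda_j\}$. The chain rule gives
$$\Lambda_j(V)=\mathbb E\log\frac{V(Y|S,S')}{W(Y|X)}+I(S;S'|S_{j-1})-R_{j:L},\tag{6}$$
and the expectation here equals $D(V)+I(S';Y|S)$.

Call a law *symmetric* if it is invariant under exchanging $S$ and $S'$. A symmetric law of $(S,S',Y)$ satisfies the metric inequality for every $q$. The *midpoint extension* of a symmetric $V_{SS'}$ with $\mathbb E\,d<\infty$ is defined by
$$V(y|s,s')=\sqrt{W(y|x)W(y|x')}\big/Z(x,x').$$
It is symmetric, and for it the expectation in (6) equals $\mathbb E\,d$.

**Lemma 6.**

(i) We have
$$E_{\rm ML}(\mathbf R,Q)\ge B(\mathbf R,Q):=\min_{j:R_j>0}\ \min_{V\in\mathcal K_j}\{\mathbb E\,d+I(S;S'|S_{j-1})-R_{j:L}\},$$
and $B$ is lower semicontinuous in $W$.

(ii) If $R_j>0$ and $V\in\mathcal K_j$ is symmetric, then $E_{\rm ML}(\mathbf R,Q)\le\mathbb E_Vd$.

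(iii) $E^{\rm CK}_{\rm ML}(R,P)\le\max\{E_r(R,P),E_{ex}(R,P)\}$.

*Proof.* (i) Under the ML inequality, the expectation in (6) is at least
$$\mathbb E\log\frac{V(Y|S,S')}{\sqrt{W(Y|X)W(Y|X')}}\ge\mathbb E\,d.$$
The map $(W,V)\mapsto\mathbb E_Vd$ is lower semicontinuous, and $\mathcal K_j$ is compact and independent of $W$. This gives the semicontinuity of $B$.

(ii) Assume $\mathbb E\,d<\infty$ and take the midpoint extension. By (2), $J_k\le R_{j:k}+I(S';Y|S)$. Hence $\Gamma_j\le D+I(S';Y|S)=\mathbb E\,d$.

(iii) Assume $E_{ex}<\infty$. For one layer, $\Gamma_1=\max\{D,\Lambda_1\}$, and $\Gamma_1=\Lambda_1$ whenever $I(X;X')=R$. On laws with both marginals $P$, $\Lambda_1+R$ is the divergence from $P(x)P(x')W(y|x)$, so $\Lambda_1$ is convex.

The minimizer in (1) is unique by strict convexity, and hence symmetric. Its midpoint extension $V^0$ has $\Lambda_1(V^0)=E_{ex}$ and $I(X;X')\le R$.

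Define $V^1$ by letting $(X,Y)$ attain $E_r$, and letting $X'$ be a conditionally independent copy of $X$ given $Y$. Then $V^1$ is symmetric and $\Gamma_1(V^1)=E_r$. If $I_{V^1}(X;X')\le R$, we are done. Otherwise some law on the segment from $V^0$ to $V^1$ has $I(X;X')=R$. This law is feasible, and it satisfies $\Gamma_1=\Lambda_1\le\max\{E_{ex},E_r\}$. ∎

### Proof of Proposition 2

Counting ties as errors at most doubles the ML error probability. So Theorem 1 gives $E_q\le E_{\rm ML}$ for every $q$. This covers [1] and [2].

In our notation, the exponent of [3], [4] (with $L=1$) and the strong-user exponent of [5] (with $L=2$, $S_1=U$, $S=(U,X)$) are
$$E^g=\min_j\inf_V\Big\{\Lambda_j(V)+\big|\max\{g(V_{SY}),\alpha_1,\dots,\alpha_L\}-g(V_{S'Y})\big|_+\Big\}.$$
Here $g$ is continuous. The law $V$ is as in the definition of $\mathcal K_j$, but obeys only the left-hand constraints in (2). Finally,
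$$\alpha_i=\max\{g(V_{\tilde SY})-I(\tilde S;Y|S_{i-1})+R_{i:L}\},$$
where the maximum is over $\tilde S\sim Q$ with $\tilde S_{i-1}=S_{i-1}$ and $I(\tilde S_k;Y|S_{i-1})\le R_{i:k}$ for all $k\ge i$.

In [5] the constraints on $V$ are strict. At positive rates this does not change the infimum: mix in a little of the law that keeps $V_{SY}$ and makes $S'$ independent of $(S,Y)$ given $S_{j-1}$.

We first show that
$$V_{SS'}\in\mathcal K_j,\quad g(V_{S'Y})\ge g(V_{SY})\quad\Longrightarrow\quad E^g\le\max\{D(V),\Lambda_j(V)\}.\tag{7}$$
If $g(V_{SY})$ attains the inner maximum, the objective at $V$ is $\Lambda_j(V)$. If $\alpha_i$ attains it, replace $S'$ by the maximizing $\tilde S$, taken conditionally independent of $S$ given $(S_{i-1},Y)$. Then $I(\tilde S_k;S,Y|S_{i-1})=I(\tilde S_k;Y|S_{i-1})\le R_{i:k}$. So the new law is feasible for the index $i$, and its objective is exactly $D(V)$. This proves (7).

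Now let $(j,V)$ be feasible in (3) for ML, with $\Gamma_j(V)<\infty$.

*Case 1: $I(S;Y|S_{j-1})<R_{j:L}$.* The function $\ell\mapsto I(S_\ell;Y)-R_{1:\ell}$ then has a maximizer $i-1<L$. Hence $I(S_k;Y|S_{i-1})\le R_{i:k}$ for all $k\ge i$. Replace $S'$ by a conditionally independent copy of $S$ given $(S_{i-1},Y)$. The new law is symmetric, its pair marginal lies in $\mathcal K_i$, and it has $\Lambda_i\le D(V)$. By (7), $E^g\le D(V)$.

*Case 2: $I(S;Y|S_{j-1})\ge R_{j:L}$.* Let $\bar V$ be $V$ with $S$ and $S'$ exchanged. The case assumption gives $D(\bar V)\le\Lambda_j(\bar V)$. The ML inequality and (6) give $\Lambda_j(\bar V)\le\Lambda_j(V)$. One of $V,\bar V$ satisfies the hypothesis of (7), so $E^g\le\max\{D(V),\Lambda_j(V)\}$.

In both cases $E^g\le\Gamma_j(V)$. Hence $E^g\le E_{\rm ML}(\mathbf R,Q)$. ∎

## 5. Proof of Theorem 3

### Lower bound

Put $b_0=0$ and $b_j=\lfloor m^{j/L}\rfloor$ for $j\ge1$. Since $m^{1/L}\ge2$, we have $b_j-b_{j-1}\ge2$. Let $X$ be uniform, and let $S_j$ be its first $b_j$ bits.

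Choose $r_j\ge\frac1{2L}+2\cdot8^{-j}$ with $\sum_jr_j=1$. This is possible because $\frac12+\frac27<1$. Set $R_j=b_j-b_{j-1}-r_j>0$. The total rate is $m-1$.

Let $V\in\mathcal K_j$ and $t=\Pr\{S_j\ne S'_j\}$. Constraint (2) with $k=j$ gives $H(S_j|S'_j)\ge r_j$. The binary entropy satisfies $h_2(t)\le\beta t+\log(1+2^{-\beta})$ for every $\beta$. Taking $\beta=3b_j$ and using Fano's inequality,
$$r_j\le h_2(t)+tb_j\le4tb_j+2\cdot8^{-j}.$$
Thus $t\ge1/(8Lb_j)$. The first $b_{j-1}$ bits of $X$ and $X'$ agree, so
$$\mathbb E\,p\ge t(b_{j-1}+1)\ge m^{-1/L}/(8L).$$

By Fano's inequality again, $H(X|X')\le1+m\,\mathbb E\,p$. Since $R_{j:L}\le m-b_{j-1}$,
$$\mathbb E\,d+I(X;X'|S_{j-1})-R_{j:L}\ge2m\,\mathbb E\,p-H(X|X')\ge m\,\mathbb E\,p-1.$$
Lemma 6(i) now gives the lower bound.

### An entropy inequality

For every $x$,
$$\sum_{x'}2^{p(x,x')/2}=1+\sum_{i=1}^m2^{m-i/2}\le2^{m+2}.$$
Gibbs' inequality therefore gives $H(\mu)+\frac12\mathbb E_\mu p(x,\cdot)\le m+2$ for every law $\mu$. So if the letters $X,\tilde X$ are conditionally i.i.d. given a variable $A$, then
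$$\mathbb E\,d(X,\tilde X)\le4m\,(m+2-H(X|A)).\tag{8}$$

### Upper bound for $L$ layers

Take any $L$-layering for $W_m^N$ with total rate $N(m-1)$. Now $X$ is a block of $N$ letters, and $d$ adds over letters. Put
$$c_\ell=m+2-\frac{H(X|S_\ell)}N,\qquad\theta=\frac1{L((m/3)^{1/L}-1)},\qquad t_j=\frac\theta{c_{j-1}}.$$
Then $2\le c_0\le\dots\le c_L=m+2$. Also $t_j<1$, because $\theta\le1/\ln(m/3)<1$.

We claim that some $j$ satisfies
$$R_{j:k}>N(1-t_j)(c_k-c_{j-1})\quad\text{for all }k\ge j.\tag{9}$$
Suppose not. Then every $j$ has some $k\ge j$ with
$$R_{j:k}/N\le c_k-c_{j-1}-\theta\,(c_k/c_{j-1}-1).$$
Start at $j=1$ and repeatedly pass from $j$ to $k+1$. This gives indices $0=i_0<\dots<i_h=L$. Summing the inequalities and using $c_L=m+2$ gives
$$c_0+\theta\Sigma\le3,\qquad\text{where }\Sigma=\sum_{s=1}^h\Big(\frac{c_{i_s}}{c_{i_{s-1}}}-1\Big)\ge0.$$
So $c_0\le3$ and $\theta\Sigma\le1$. Now pad the $h$ ratios with ones to obtain $L$ ratios. The arithmetic–geometric mean inequality gives
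$$\Sigma\ge L\big((c_L/c_0)^{1/L}-1\big)>1/\theta.$$
This contradiction proves the claim.

Fix $j$ satisfying (9). Taking $k=j$ shows that $R_j>0$. Construct a coupling as follows.

1. Draw $(S_{j-1},X)$ according to $Q$.
2. With probability $1-t_j$, put $X'=X$. Otherwise let $X'$ be a conditionally independent copy of $X$ given $S_{j-1}$.
3. Independently draw $S$ from $Q(\cdot|S_{j-1},X)$ and $S'$ from $Q(\cdot|S_{j-1},X')$.

This law is a mixture of two symmetric laws, each with both marginals $Q$ and $S_{j-1}=S'_{j-1}$. In the first, data processing gives
$$I(S;S'_k|S_{j-1})\le I(X;S_k|S_{j-1})=N(c_k-c_{j-1}).$$
In the second, this mutual information is zero. It is convex on laws with these fixed marginals, so (9) places the mixture in $\mathcal K_j$.

Summing (8) over letters and using subadditivity of entropy gives $\mathbb E\,d\le t_j\cdot4mNc_{j-1}=4mN\theta$. By Lemma 6(ii), $\mathsf E_L^\infty(R)\le4m\theta$.

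Finally, $(m/3)^{1/L}\ge m^{1/(2L)}\ge\sqrt2$. Therefore
$$(m/3)^{1/L}-1\ge(1-2^{-1/2})\,m^{1/L}/3,$$
and $4m\theta\le41\,m^{1-1/L}/L$.

### Upper bound for arbitrary codes

Take codes with rate tending to $m-1$, with any decoders, and keep the better half of each code. The maximal error probability is now at most twice the original average. If two codewords coincide, it is at least $1/2$, so assume they are distinct. Let $X=(X_1,\dots,X_n)$ be a uniform codeword. For large $n$, $H(X)\ge n(m-2)$.

For $1\le s\le n$, let $\phi_s$ be the average of $m-H(X_i|X_{T^c})$ over all $s$-subsets $T\subseteq\{1,\dots,n\}$ and all $i\in T$. Then $\phi_s\ge0$. The chain rule along a random ordering of the coordinates gives
$$\sum_s\phi_s=nm-H(X)\le2n.$$
The sum of $1/s$ over $4n/m\le s\le n/\sqrt m$ tends to $\lambda=\ln(\sqrt m/4)>0$. So some $s$ in this range has $s\phi_s\le(2/\lambda+o(1))n$.

Choose a uniform $s$-subset $T$ independently of $X$. Let $\tilde X$ be a conditionally independent copy of $X$ given $(T,X_{T^c})$. Summing (8) over $i\in T$,
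$$\mathbb E\,d(X,\tilde X)\le4ms(2+\phi_s)\le8mn\,(m^{-1/2}+\lambda^{-1}+o(1)).$$
Also $H(X_T|T,X_{T^c})\ge sm-2n\ge sm/2$. Fano's inequality then gives $\Pr\{X\ne\tilde X\}\ge\frac12-o(1)$. So two distinct codewords $\mathbf x,\mathbf x'$ satisfy
$$d(\mathbf x,\mathbf x')\le16mn\,(m^{-1/2}+\lambda^{-1}+o(1)).$$

For this channel,
$$\sum_{\mathbf y}\min\{W_m^n(\mathbf y|\mathbf x),W_m^n(\mathbf y|\mathbf x')\}=2^{-d(\mathbf x,\mathbf x')}.$$
The error probabilities of the two codewords sum to at least this quantity. Hence
$$E(R)\le16\sqrt m+\frac{16m}{\ln(\sqrt m/4)}.$$
In the other direction, $L=\lfloor\log m\rfloor$ has $m^{1/L}\le4$, so $E(R)\ge\mathsf E_L(R)\ge m/(32\log m)-1$. ∎

**Remark.** The gaps do not depend on zeros in the channel matrix. Replace the output of $W_m$ by a uniform symbol with a small probability. This cannot increase $d$ or $E(R)$, and the bound on $\mathsf E_L^\infty$ used only $d\le2mp$. By Lemma 6(i), the lower bounds decrease arbitrarily little.

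## 6. Proof of Theorem 4

### Part (a)

Let $V^*$ be the unique minimizer in (1). It satisfies $I(X;X')=R$. Otherwise, by convexity, it would be the unconstrained minimizer, and we would have $R_x(P)<R$. Its midpoint extension therefore has $\Gamma_1=\Lambda_1=E_{ex}(R,P)$, so $E_{\rm ML}^{\rm CK}(R,P)\le E_{ex}(R,P)$. It suffices to find a 2-layering with
$$B(\mathbf R,Q)>E_{ex}(R,P).\tag{10}$$

We first show that $V^*(x,x')>0$ whenever $x,x'$ lie in the support of $P$ and $Z(x,x')>0$. There is a law $V^\circ$ with both marginals $P$ whose support is exactly these pairs: give each such off-diagonal pair the same small mass, and put the rest on the diagonal. Suppose $V^*$ vanished at one of these pairs. Passing to $(1-t)V^*+tV^\circ$ would then lower $I(X;X')$ by order $t\log(1/t)$ and change $\mathbb E\,d$ by $O(t)$. This contradicts minimality.

Let $U$ be $X$ with the symbols $a$ and $b$ merged. Both $V^*(a,c)$ and $V^*(b,c)$ are positive, so
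$$0<\gamma:=H_{V^*}(X|U,X')\le h:=H(X|U).$$
The chain rule gives $I_{V^*}(U;X')=R-h+\gamma$. Take
$$S_1=U,\qquad S_2=X,\qquad R_2=\min\{R,\,h-\gamma/2\},\qquad R_1=R-R_2.$$

The $j=2$ term of $B$ is infinite. Indeed, $U=U'$ and $\mathbb E\,d<\infty$ force $X=X'$, and then $I(X;X'|U)=h>R_2$.

The $j=1$ term is present only if $R_1>0$. In that case $R_1=R-h+\gamma/2<I_{V^*}(U;X')$. So $\mathcal K_1$ is a compact subset of the feasible set of (1) that excludes the unique minimizer. The objective is the same lower semicontinuous function, so (10) follows.

### Part (b)

The evaluation of the multi-letter bound follows Jelinek's positive-definiteness argument [12], as used in [8].

Condition (4) implies $z<K^{-2}$, and the triple gives $z>0$. Define $\rho_0>2$ by $z^{1/\rho_0}=1/K$. Let $G_\rho$ be the matrix with entries $Z(x,x')^{1/\rho}$.

**Step 1: the quadratic form.** For $1\le\rho\le\rho_0$, we have $G_\rho=\mathrm{Id}+\Omega$, where $\Omega$ is nonnegative with row sums less than one. Hence $G_\rho$ is positive definite, and
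$$\nu=G_\rho^{-1}\mathbf 1=\sum_{i\ge0}\Omega^{2i}(\mathbf 1-\Omega\mathbf 1)$$
has positive entries. Put $\sigma_\rho=\mathbf 1^{\mathsf T}\nu$ and $P_\rho=\nu/\sigma_\rho$. Every law $\mu$ on $\mathcal X^N$ satisfies $\mu^{\mathsf T}G_\rho^{\otimes N}\nu^{\otimes N}=1$. Cauchy–Schwarz therefore gives
$$\min_\mu\mu^{\mathsf T}G_\rho^{\otimes N}\mu=\sigma_\rho^{-N},\tag{11}$$
with the minimum attained at $P_\rho^{\otimes N}$.

Entrywise, $G_{\rho_0}$ dominates the identity matrix with one symmetric pair of entries $1/K$ added. Applying (11) to both matrices gives
$$\sigma_{\rho_0}\le K-\frac2{K+1}\le2^R.\tag{12}$$
Define
$$e^*=\max_{1\le\rho\le\rho_0}\rho\,(\log\sigma_\rho-R).$$
The uniform law in (11) gives $\sigma_2\ge K/(1+K\sqrt z)$. With (4), this yields
$$e^*>\log K-R>0.\tag{13}$$

**Step 2: the dual form of (1).** For an arbitrary channel and input law $P$, let $F_\rho(P)$ be the minimum of $\mathbb E\,d+\rho I(X;X')$ over laws with both marginals $P$. The minimax theorem gives $E_{ex}(R,P)=\sup_{\rho\ge1}\{F_\rho(P)-\rho R\}$. With $G_\rho$ denoting the matrix of that channel, we have the classical bounds
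$$-\rho\log P^{\mathsf T}G_\rho P\le F_\rho(P)\le-\rho\log\min_\mu\mu^{\mathsf T}G_\rho\mu.\tag{14}$$

The left inequality is Gibbs' inequality. For the right one, use matrix scaling. Minimize $\frac12\xi^{\mathsf T}G_\rho\xi-\sum_xP(x)\ln\xi_x$ over positive vectors $\xi$ on the support of $P$. A minimizer exists because $G_\rho$ is nonnegative with unit diagonal. By stationarity, the law $\xi_x\xi_{x'}G_\rho(x,x')$ has both marginals $P$. For this law,
$$\mathbb E\,d+\rho I(X;X')=2\rho\sum_xP(x)\log\frac{\xi_x}{P(x)}\le2\rho\log\|\xi\|_1=-\rho\log\mu^{\mathsf T}G_\rho\mu,$$
where $\mu=\xi/\|\xi\|_1$. This proves (14).

**Step 3: $\mathsf E_1^\infty(R)\le e^*$.** Take any 1-layering of $W^N$, and regard $S$ as the channel input. Repeating rows of a channel does not lower the minimum in (11).

For $\rho\le\rho_0$, (11) and (14) give $F_\rho-\rho NR\le Ne^*$. For $\rho>\rho_0$, we have $G_\rho\ge G_{\rho_0}$ entrywise, so (12) gives $F_\rho-\rho NR\le0$. Hence $E_{ex}\le Ne^*$.

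Taking the true channel in the definition of $E_r$ gives $E_r\le N(\log K-R)<Ne^*$. Lemma 6(iii) completes the step.

**Step 4: two layers exceed $e^*$.** Let $\rho$ attain $e^*$, and let $P=P_\rho$, which has full support. By (14) and Step 3, $E_{ex}(R,P)=e^*$.

If $R>R_x(P)$, then $E_{ex}(R,P)$ would equal the unconstrained minimum. The coupling $X=X'$ bounds that minimum by $\log K-R$, contradicting (13). So $R\le R_x(P)$, and (10) gives a 2-layering with $B>e^*$.

**Step 5: nearby channels.** Condition (4) and $z>0$ persist under small changes of $W$. Steps 1–3 used nothing else about the channel. The number $e^*$ is continuous in $W$, and $B$ is lower semicontinuous. Hence
$$\mathsf E_2(R)\ge B>e^*\ge\mathsf E_1^\infty(R)$$
throughout a neighbourhood of $W$. ∎
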